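\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cG}{{\cal G}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\title{Low-Energy Theorem for Magnon- and Impurity-Assisted Transport
in Magnetic Tunnel Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bias dependence of tunnel magnetoresistance (TMR) in junctions
with a nonmagnetic barrier. To first order in the inverse spin of the
electrodes, the $|V|^{3/2}$ magnon anomaly of the conductance is fixed by the
elastic scattering matrix and the Bloch coefficients of the bulk metals. This
holds at any transparency and for any barrier structure, and leaves no vertex
or exponent to be fitted. For direct tunneling, a temperature $T$ lowers the
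TMR as much as a bias $eV=4.77\,k_BT$. Narrow defect levels reduce the TMR
several times, but they never steepen its normalized fall-off and, at moderate
polarization, hardly change it. With half-metallic electrodes they change the
exponent of the anomaly from $3/2$ to $3/4$.
\end{abstract}
\pacs{73.40.Gk, 73.40.Rw, 75.30.Ds, 85.75.-d}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
% Introduction
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The resistance of two ferromagnetic metals separated by a thin insulator
changes when one of the magnetizations is reversed \cite{jul,moodera}. The use
of this tunnel magnetoresistance (TMR) in sensors and memories is limited by
(i) defects in the barrier and (ii) a rapid fall-off with bias, the
`zero-bias' anomaly. Bratkovsky and Nickel \cite{BN} examined both. They found
that impurities suppress the TMR, noticed that its normalized bias dependence
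is similar in different junctions, and fitted that dependence by emission of
bulk magnons and phonons. Their electron-magnon vertex is a free parameter, as
in related theories \cite{zhang,assisted}, and their inelastic currents are
those of direct tunneling even when the barrier is doped.

McCann and Fal'ko \cite{MF} later showed that the exchange constant cancels
from the assisted current of a model tunneling Hamiltonian. Irkhin and
Katsnelson \cite{IK} obtained this current for half-metals from their
non-quasiparticle states. Both results are of lowest order in the
transparency. Beyond that order there are numerical studies of small lattices
\cite{nikolic} and theories of a single macrospin \cite{macrospin}. The current
through defects has been calculated with elastic rates \cite{amb,birol} and
with phonon emission \cite{sheng}. We know of no expression for the magnon
anomaly of a general barrier, or of the disorder-averaged current through
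nonmagnetic defects.

We shall derive both. The anomaly is determined at any transparency by the
response of the elastic junction to a static tilt of one magnetization,
Eq.~(\ref{main}). For defects we obtain its amplitude in closed form,
Eq.~(\ref{K}), which accounts for the near universality of the normalized
curves, and find new exponents for half-metals, Eq.~(\ref{half}).

We write $G=dI/dV$ and $eV=\mu_L-\mu_R$, set $k_B=1$, and define the
magnetoresistance from the parallel (P) and antiparallel (AP) conductances,
\begin{equation}
{\rm MR}=\cR-1,\qquad \cR=G_{\rm P}/G_{\rm AP}.
\end{equation}
Let $g_M$ and $g_m$ be the majority and minority tunneling densities of states
(DOS), and $r=g_M/g_m$. For direct tunneling between identical electrodes,
Julliere's formula gives $\cR_d=(r+1/r)/2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
% Impurity-assisted tunneling
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
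Consider first a defect level $\epsilon$ at a distance $z$ from the middle of a
thick barrier with decay constant $\kappa$. Its golden-rule rates are
$\Gamma_{L\sigma}\propto g_{L\sigma}(\epsilon)e^{-2\kappa z}$ and
$\Gamma_{R\sigma}\propto g_{R\sigma}(\epsilon)e^{2\kappa z}$, where
$g_{\alpha\sigma}(\epsilon)$ is the full DOS of electrode $\alpha$,
interactions included. We assume $\Gamma\ll eV$ and neglect spin relaxation on
the defect. At $T=0$ and $\mu_R<\epsilon<\mu_L$ the rate equations give the
electron fluxes
\begin{equation}
i_0=\sum_\sigma\frac{\Gamma_{L\sigma}\Gamma_{R\sigma}}
{\Gamma_{L\sigma}+\Gamma_{R\sigma}},\qquad
i_1=\frac{\sum_\sigma\Gamma_{L\sigma}}
{1+\sum_\sigma\Gamma_{L\sigma}/\Gamma_{R\sigma}}.
\end{equation}
The first applies without on-site repulsion, $U=0$. The second applies at
$U\gg eV$ to a level that holds zero or one electron. For one or two electrons
the flux $i_2$ is $i_1$ with $L\leftrightarrow R$. Let the levels be spread
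uniformly in energy and position, so that the last two types are equally
frequent. Since $\int dz\,(ae^{2\kappa z}+be^{-2\kappa z})^{-1}
=\pi/(4\kappa\sqrt{ab})$, the total current is
\begin{equation}
I\propto\int_{\mu_R}^{\mu_L}F\,d\epsilon,\qquad
F_0=\sum_\sigma\sqrt{g_{L\sigma}g_{R\sigma}},\qquad
F_1=\frac{\sum_\sigma g_{L\sigma}}
{\bigl(\sum_\sigma g_{L\sigma}/g_{R\sigma}\bigr)^{1/2}},
\label{F}
\end{equation}
with $F=F_0$ at $U=0$ and $F=F_1+F_2$ at large $U$. For constant DOS one
recovers the reduced TMR of defect channels \cite{amb,birol},
\begin{equation}
\cR_0=\sqrt{(1+\cR_d)/2},\qquad \cR_U=\sqrt{\cR_d}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
% `zero-bias' anomaly
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
To include magnons we describe the whole junction by
\begin{equation}
H=c^\dagger h_0c-\sum_j c_j^\dagger\Delta_j{\bm\sigma}c_j\cdot{\bf S}_j/S_j
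-\sum_{i<j}J_{ij}\,{\bf S}_i\cdot{\bf S}_j .
\label{H}
\end{equation}
Here $h_0$ is a spin-independent tight-binding Hamiltonian with any number of
orbitals, and $\Delta_j$ is a matrix in the orbital indices. The spins
${\bf S}_j$ reside only in the electrodes. Short-range couplings $J_{ij}\ge0$
join the spins of each electrode into one connected network. Outside a layer of
finite thickness, each electrode is a perfect semi-infinite cubic crystal.
Inside this layer, which contains the barrier and both interfaces, all
parameters are arbitrary. Disorder is admitted through a lateral period of any
size. We make two regularity assumptions:

(a) The majority and minority Fermi surfaces of an electrode have no common
point. This is so in the two-band model of $3d$ metals and in any half-metal.

(b) No electron state is bound to the layer at the Fermi level, and elastic
quantities summed over lateral momentum are smooth in energy there.

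\noindent
We work to first order in $1/S$ at fixed $\Delta_j$ and fixed magnon energies.
There is no expansion in $\Delta_j$ or in the transparency.

Let the left electrode have majority spin $\up$, and put
$S_j^-=2S_j\sum_\lambda\phi_\lambda^*(j)\,b_\lambda^\dagger$. The magnon modes
obey
\begin{equation}
\omega\phi(i)=\sum_jJ_{ij}S_j[\phi(i)-\phi(j)],\qquad
\sum_j2S_j|\phi(j)|^2=1,
\label{modes}
\end{equation}
with $\omega=Dq^2$ in the bulk. A constant solves this equation at $\omega=0$
for any couplings. Up to $O(q)$, a long-wave mode therefore has a single
amplitude $\phi(0)$ throughout the interface region. Multiply
Eq.~(\ref{modes}) by $S_ie^{-i{\bf q}_\parallel\cdot{\bf r}_i}$ and sum over
that region. The internal bonds cancel in pairs up to $O(q^2)$, which leaves
$\partial_z\phi=O(q^2)\phi$ on the bulk side. In a volume $\Omega$ with spin
density $s$, the modes are thus
$(s\Omega)^{-1/2}\cos(q_zz+\delta)e^{i{\bf q}_\parallel\cdot{\bf r}}$ with
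$\tan\delta=O(q^2/q_z)$. The angular average of $\cos^2\delta$ is $1-O(q)$.
Modes bound to the interface have an inverse decay length $O(q^2)$, so their
total weight is only $O(q^4)$. Hence
\begin{equation}
N(\omega)\equiv\sum_{\omega_\lambda<\omega}|\phi_\lambda(0)|^2
=\frac{1}{6\pi^2s}\Bigl(\frac{\omega}{D}\Bigr)^{3/2}
\bigl[1+O(\omega^{1/2})\bigr].
\label{N}
\end{equation}
This is the known doubling of the spin-wave weight at a surface
\cite{surface}. With the Bose function $n(\omega)$, it gives
\begin{equation}
\nu(T)\equiv\int n(\omega)\,dN(\omega)
=\tfrac34\sqrt\pi\,\zeta(\tfrac32)\,N(T),
\label{nu}
\end{equation}
which equals the relative loss of \emph{bulk} magnetization. The Bloch law of
the metal thus determines $N$.

Magnon emission is described by
$H'=-\sum_\lambda b_\lambda^\dagger c_\up^\dagger(2\Delta\phi_\lambda^*)c_\dn
+{\rm h.c.}$ Let $h_\sigma$ be the elastic Hamiltonians, equal to
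$h_0\mp\Delta$ in the left electrode. Let $\psi_\sigma(E)$ be their incoming
scattering states, normalized to a delta function of energy. Write $\varphi$
for $\phi_\lambda^*$, continued by zero outside the electrode. Rotational
invariance enters through the exact identity
\begin{equation}
2\Delta\varphi=\varphi h_\dn-h_\up\varphi+[h_0,\varphi].
\label{ward}
\end{equation}
Take its matrix element between $\psi_\up(E')$ and $\psi_\dn(E)$. The first two
terms give $(E-E')\langle\varphi\rangle$. The last has elements
$(h_0)_{ij}[\varphi(j)-\varphi(i)]$, which are $O(q)$ on all bonds except those
that join the electrode to the barrier. Deep in the electrode, the sums over
sites are geometric series in $\exp i(k_\dn-k_\up\pm q_z)$. With the coupling
switched off adiabatically at infinity, they stay bounded as $q\to0$ because of
assumption (a). Therefore
\begin{equation}
W_\lambda\equiv2\pi\langle\psi_\up(E')|2\Delta\varphi|\psi_\dn(E)\rangle
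=\varphi(0)\,[W+O(q)+O(E-E')],\qquad
W=2\pi\langle\psi_\up|[h_0,\Theta_L]|\psi_\dn\rangle .
\label{W}
\end{equation}
Here $\Theta_L$ projects on the left electrode, and $W$ is a matrix in the
channel indices at the Fermi level.

The matrix $W$ is a purely elastic quantity. A rigid tilt of the left
magnetization by an angle $\theta$ adds $-\theta\Delta\sigma_x\Theta_L$ to the
Hamiltonian. By Eq.~(\ref{ward}), the scattering matrix then changes at the
rate $\partial_\theta\cS_{\up\dn}=\tfrac i2\cS_\up W$. Note also that
$\langle\psi_\up|[h_0,\Theta]|\psi_\dn\rangle=0$ at equal energies when
$\Theta$ projects on barrier sites, where $h_\up=h_\dn$. The plane on which $W$
is evaluated can therefore be moved through the barrier.

Let $p_\alpha$ project on the channels of electrode $\alpha$, and define
\begin{equation}
\Pi_\sigma=\cS_\sigma^\dagger p_R\cS_\sigma,\qquad
Z_{\alpha\beta}=\Tr\bigl[p_\alpha W^\dagger p_\beta(\Pi_\up W-W\Pi_\dn)\bigr],
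\qquad Z_+=Z_{LR},\quad Z_-=-Z_{RL}.
\label{Z}
\end{equation}
Our main result is that at $T=0$ the conductance is a smooth function of $V$,
plus a remainder $O(V^2\ln|V|)$, plus the anomaly
\begin{align}
\delta G_{\rm P}&=\frac{e^2}{h}(N_L+N_R)(\re Z_\pm-\im Z_\mp),\nonumber\\
\delta G_{\rm AP}&=\frac{e^2}{h}\bigl[N_L(\re Z_\pm-\im Z_\mp)
+N_R(\re Z_\mp+\im Z_\pm)\bigr].
\label{main}
\end{align}
Here $N_\alpha=N_\alpha(|eV|)$, the upper signs refer to $V>0$, and $Z_\pm$ are
evaluated in the respective configuration.

To derive Eq.~(\ref{main}), expand the electron field in the scattering states,
with operators $a_\sigma(E)$. The number of electrons that end up on the right
is $Q=\sum_\sigma\int dE\,a_\sigma^\dagger\Pi_\sigma a_\sigma$, and it commutes
with the elastic Hamiltonian. Magnons excited by the current act back on it
only at order $1/S^2$, so we average over the magnon vacuum. The longitudinal
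coupling then drops out, and the change of $Q$ at order $1/S$ is ($\hbar=1$)
\[
\delta Q=-\int dt\int^tdt'\,\langle[H'(t'),[H'(t),Q]]\rangle
=2\re\int dt\int^tdt'\,\langle H'(t')[Q,H'(t)]\rangle .
\]
The commutator with $Q$ replaces the vertex $W_\lambda$ by
$\Pi_\up W_\lambda-W_\lambda\Pi_\dn$. Wick's theorem and the integral over
$t-t'$ give the current
\begin{equation}
\delta I=\frac{e}{\pi h}\im\sum_\lambda\int dE\,dE'\,
\frac{\Tr\bigl\{f(E)W_\lambda^\dagger[1-f(E')]
[\Pi_\up(E')W_\lambda-W_\lambda\Pi_\dn(E)]\bigr\}}
{E-E'-\omega_\lambda-i0},
\label{dI}
\end{equation}
where $f(E)=\sum_\alpha p_\alpha\theta(\mu_\alpha-E)$. This expression contains
both real emission and virtual magnons. It has the form of the lowest-order
expansion used for vibrations in atomic contacts \cite{loe}.

In the term with $f_\alpha(1-f_\beta)$, put $u=\mu_\alpha-\mu_\beta$ and
$x=(\mu_\alpha-E)+(E'-\mu_\beta)\ge0$. The denominator becomes
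$-(x+\omega_\lambda-u+i0)$. At small bias it does not vanish where
$x+\omega_\lambda$ exceeds a fixed small cutoff, so this region only
renormalizes the smooth current. (Its terms proportional to the length of an
electrode are phase shifts of incoming or outgoing channels, and cancel in the
trace.) Below the cutoff we use Eqs.~(\ref{N}) and (\ref{W}):
\[
\delta I=-\frac{e}{\pi h}\im\sum_{\alpha\beta}Z_{\alpha\beta}\,
\Phi(\mu_\alpha-\mu_\beta),\qquad
\Phi(u)=\int dN(\omega)\int_0\frac{x\,dx}{x+\omega-u+i0}.
\]
In the third derivative of $\Phi$ the cutoff can be removed. With
$N=C\omega^{3/2}$,
\[
\Phi'''(u)=\int_0^\infty\frac{dN(\omega)}{(\omega-u+i0)^2}
=\frac{3\pi C}{4}\,(-u+i0)^{-1/2}.
\]
The singular part of $\Phi'$ is therefore $-i\pi N(u)$ for $u>0$ and
$\pi N(|u|)$ for $u<0$. The corrections in Eqs.~(\ref{N}) and (\ref{W}) carry
at least one more factor $\omega^{1/2}$ or $x$. They add at most $O(\ln|u|)$ to
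$\Phi'''$, and hence $O(V^2\ln|V|)$ to $G$. Only the terms $LR$ and $RL$, with
$u=eV$ and $u=-eV$, are singular in $V$. Together they give the $N_L$ terms of
Eq.~(\ref{main}).

For magnons of the right electrode, $\Theta_L$ is replaced by $\Theta_R$. In
the P state, moving the plane through the barrier shows that the vertex is
$-W$, so that $Z_\pm$ are unchanged. In the AP state, emission turns $\up$ into
$\dn$ and the vertex is $W^\dagger$. Equation (\ref{Z}) then gives
$Z_{\alpha\beta}\to-Z_{\beta\alpha}^*$, that is, $Z_\pm\to Z_\mp^*$. This
completes the derivation.

Two examples lie beyond the reach of a tunneling Hamiltonian. For antiparallel
half-metals, $\up$ states arrive only from the left and $\dn$ states only from
the right, and both are totally reflected. Then $Z_+=0$ and
$Z_-=\Tr W^\dagger W$, while a static tilt opens the transmission
$\theta^2Z_-/4$. At any transparency, therefore,
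\begin{equation}
\delta G_{\rm AP}=2N_c(|eV|)\,
\partial_\theta^2G\big|_{\rm AP},
\end{equation}
where $c$ is the electrode that collects the electrons.

As a second example, take the P state and a level that is at resonance for both
spins, with equal widths $\Gamma_\sigma\gg|eV|$ on the two sides. Now
$\Pi_\sigma=p_L$ and $Z_\pm=-|W_{RL}|^2$. The amplitude of a scattering state
on the level is $-i(2\pi\Gamma_\sigma)^{-1/2}$. Its amplitude on the left
contact, times the hopping integral, is $\pm\frac12(\Gamma_\sigma/2\pi)^{1/2}$
for incidence from the left or right. Equation (\ref{W}) then gives
$\delta G_{\rm P}=-(e^2/h)(N_L+N_R)(\Gamma_\up-\Gamma_\dn)^2/
(4\Gamma_\up\Gamma_\dn)$. Here magnon emission \emph{lowers} the conductance.

For direct tunneling with a small amplitude $t$, the blocks $W_{LL}$ and
$W_{RR}$ are $O(t^2)$, since they can be evaluated on the far side of the
barrier. The blocks $W_{RL}$ and $W_{LR}$ are Bardeen's matrix elements
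\cite{bardeen}. Also $\Pi_\sigma-p_R$ is $O(t)$ in the off-diagonal blocks and
$O(t^2)$ in the diagonal ones. Up to $O(t^4)$, therefore,
$Z_+=\Tr W_{RL}^\dagger W_{RL}$ and $Z_-=\Tr W_{LR}^\dagger W_{LR}$. These are
elastic transmissions between two bands. Let $G_{ab}$ be the elastic
conductance between band $a$ on the left and band $b$ on the right. For $V>0$,
\begin{equation}
\delta G_{\rm P}=(N_L+N_R)G_{mM},\qquad
\delta G_{\rm AP}=N_LG_{mm}+N_RG_{MM},
\end{equation}
and $M\leftrightarrow m$ for $V<0$. These currents have the form found in
Ref.~\cite{MF}. We see that they hold with the true elastic conductances,
whatever the interface disorder or symmetry filtering. Averaging over the two
polarities, with $N=(N_L+N_R)/2$, we obtain
\begin{equation}
\delta G_{\rm P}=NG_{\rm AP},\qquad \delta G_{\rm AP}=NG_{\rm P},\qquad
\frac{{\rm MR}(V)}{{\rm MR}(0)}=1-[2+{\rm MR}(0)]\,N(|eV|).
\label{direct}
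\end{equation}
The combination $G_{\rm P}^2-G_{\rm AP}^2$ is thus free of the anomaly, which
is a test that needs no material constants. For $D=0.4$~eV\,\AA$^2$ and
$s=0.045$~\AA$^{-3}$, roughly the values for permalloy, $N=0.017$ at 50~mV.

Finite temperature and defects both require the DOS of a single electrode in
equilibrium. We now continue $\varphi$ into the barrier by its interface value,
so that the commutator in Eq.~(\ref{ward}) is $O(q)$ everywhere. With
$\cG_\sigma(E)=(E+i0-h_\sigma)^{-1}$ and $Y=2\Delta\varphi$, the correction of
order $1/S$ is
\[
\delta\cG_\dn=\cG_\dn\sum_\lambda\Bigl\{
Y^\dagger[1-f(h_\up)+n_\lambda]\,\cG_\up(E-\omega_\lambda)\,Y
-2\Delta|\varphi|^2n_\lambda\Bigr\}\cG_\dn .
\]
Up to terms with an extra factor of $q$ or of an energy difference,
Eq.~(\ref{ward}) gives $\langle\psi_\up|Y\cG_\dn=-\langle\psi_\up|\varphi$ and
$\cG_\up Y\cG_\dn=\varphi\cG_\dn-\cG_\up\varphi$, with similar relations for
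$Y^\dagger$. In the terms with $n_\lambda$, the part
$\cG_\dn Y^\dagger\varphi\cG_\dn$ cancels the longitudinal term. The rest is
$\nu(\cG_\up-\cG_\dn)$ near the interface. The singular part of the terms
without $n_\lambda$ is the majority spectral function multiplied by
$\int dN\int dE'\,[1-f(E')]/(E-\omega-E'+i0)$. We take the anti-Hermitian part,
and repeat the calculation for $\up$ with $\omega\to-\omega$ and $1-f\to f$.
The result is
\begin{align}
\delta g_m(E)&=\nu(g_M-g_m)+g_M\int dN(\omega)\,[1-f(E-\omega)],\nonumber\\
\delta g_M(E)&=\nu(g_m-g_M)+g_m\int dN(\omega)\,f(E+\omega).
\label{dos}
\end{align}
These relations hold for the spectral matrices near the interface, and so for
any orbital that a barrier or a defect may select. The first terms are the
thermal transfer of weight described by MacDonald, Jungwirth and Kasner
\cite{shadow}. The second are the non-quasiparticle states \cite{IK}. At $T=0$,
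Eq.~(\ref{dos}) reproduces Eq.~(\ref{direct}) independently of
Eq.~(\ref{dI}).

At zero bias, Eq.~(\ref{dos}) is averaged with $-f'(E)$. Each integral then
becomes $-\int dN\,d(\omega n)/d\omega=\nu/2$. With $\nu=(\nu_L+\nu_R)/2$ we
find $\delta G_{\rm P}=\nu(3G_{\rm AP}-2G_{\rm P})$, and the same with
${\rm P}\leftrightarrow{\rm AP}$. The normalized TMR is therefore given by
Eq.~(\ref{direct}) with $N$ replaced by $3\nu$. By Eq.~(\ref{nu}), a
temperature $T$ is equivalent to the bias
\begin{equation}
eV=\bigl[\tfrac94\sqrt\pi\,\zeta(\tfrac32)\bigr]^{2/3}\,T=4.77\,T,
\label{VT}
\end{equation}
whatever the electrodes and the opaque barrier.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
% Bias dependence in the presence of defects
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We now return to narrow defect levels between identical electrodes, at $T=0$.
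A level in the bias window probes the left electrode below its Fermi level and
the right electrode above it. By Eq.~(\ref{dos}), only two of the four DOS
change:
\begin{equation}
g_{LM}=g_M+g_mN(\mu_L-\epsilon),\qquad
g_{Rm}=g_m+g_MN(\epsilon-\mu_R).
\label{window}
\end{equation}
To first order in $N$, the conductance is proportional to the function $F$ of
Eq.~(\ref{F}) with both arguments set to $eV$. Expansion gives
\begin{equation}
\begin{array}{c|cc}
 & N^{-1}\delta\ln F\ \ ({\rm P}) & N^{-1}\delta\ln F\ \ ({\rm AP})\\ \hline
F_0 & 1/2 & \cR_d/2\\
F_1 & \ 1/(1+r)+(r-1/r)/4\ & \ 1/(1+r)+(r^2-1)/(4\cR_d)\\
F_2 & \ r/(1+r)-(r-1/r)/4\ & \ r/(1+r)-(1-r^{-2})/(4\cR_d)
\end{array}
\label{table}
\end{equation}
For both $F_1$ and $F_2$, this yields
$\delta\ln\cR_U=-N(\cR_d-1/\cR_d)/2$. The relation $\cR_U=\sqrt{\cR_d}$
therefore persists under bias. Writing ${\rm MR}(V)/{\rm MR}(0)=1-KN(|eV|)$, we
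find for the three channels
\begin{equation}
K_d=1+\cR_d,\qquad K_U=\tfrac12(1+\cR_d)(1+\cR_d^{-1/2}),\qquad
K_0=\cR_0(1+\cR_0).
\label{K}
\end{equation}
All three tend to 2 at weak polarization, and $K_U,K_0\le K_d$. For a clean TMR
of 30\%, as in Ref.~\cite{BN}, the channels have ${\rm MR}=30\%$, 14\% and 7\%,
but $K=2.30$, $2.16$ and $2.22$.

A real barrier contains these channels in parallel. Let $\langle\cdots\rangle$
be the average weighted by their shares of the elastic $G_{\rm AP}$. Put
$y_i={\rm MR}_i(0)$ and $a_i=N^{-1}\delta\ln G_{{\rm AP},i}$. The shares
themselves change with bias, so that
\[
K=\frac{\langle K_iy_i\rangle-{\rm cov}(a,y)}{\langle y\rangle}.
\]
Equations (\ref{direct}) and (\ref{table}) give $a_d=\cR_d$,
$a_U=(1+\cR_d-1/\cR_d)/2$ and $a_0=\cR_d/2$. Thus $a_d\ge a_U\ge a_0$, in the
same order as $y_d\ge y_U\ge y_0$, and the covariance is non-negative. It is
also at most $(a_d-a_0)\langle\max(y-\langle y\rangle,0)\rangle$. By convexity,
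the last average does not exceed
$(y_d-\langle y\rangle)(\langle y\rangle-y_0)/(y_d-y_0)$. Dividing by
$\langle y\rangle$ and maximizing over it, we obtain for every mixture
\begin{equation}
\min(K_U,K_0)-\frac{\cR_d}{2}\,
\frac{\sqrt{y_d}-\sqrt{y_0}}{\sqrt{y_d}+\sqrt{y_0}}\ \le\ K\ \le\ K_d .
\label{bound}
\end{equation}
For a clean TMR of 30\% this gives $1.93<K\le2.30$ at any defect density for
which single-defect paths dominate the defect current. In particular, the
magnon-induced fall-off does not grow with the junction resistance, contrary to
the interpretation in Ref.~\cite{BN}. Within the present model, the steeper
curves reported there for more resistive barriers need another mechanism, such
as magnetic defects or hopping along chains.

With half-metallic electrodes, $g_m=0$, we insert Eq.~(\ref{window}) into
Eq.~(\ref{F}) without expanding. Only one spin species enters the level. We
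find $F_0=F_1=g_M$ in the P state and
$F_0=F_1=g_M\sqrt{N(\epsilon-\mu_R)}$ in the AP state. The levels described by
$F_2$ are blocked in both states, since the spin needed to refill them is not
supplied. For $U=0$ and for large $U$ alike,
\begin{equation}
G_{\rm AP}/G_{\rm P}=\sqrt{N(|eV|)}\ \propto\ |V|^{3/4},
\label{half}
\end{equation}
in place of $N\propto|V|^{3/2}$ for direct tunneling. The exponent is halved
because the dominant defects lie closer to the collector, by
$(4\kappa)^{-1}\ln(1/N)$, which balances the two rates. Equation (\ref{half})
requires these defects to lie inside the barrier and to have widths below $eV$.
Unlike the phonon exponent of Ref.~\cite{sheng}, the value $3/4$ does not
depend on a coupling constant.

The argument extends to the Glazman-Matveev model \cite{GM} of nearly straight
chains of $k$ empty or singly occupied defects in a thick barrier. The current
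is homogeneous of degree one in the $k+1$ link rates, and the product of their
exponential factors is fixed by the barrier thickness. Reversal of a
half-metallic collector multiplies the last rate by $N(\epsilon_k-\mu_R)$. A
shift of the defect positions distributes this factor equally among the links.
The current integrated over positions is therefore multiplied by
$N^{1/(k+1)}$. The phonon-assisted rates are powers of the energy differences,
so all energies scale with $V$, and
$G_{\rm AP}/G_{\rm P}\propto|V|^{3/(2k+2)}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
% Conclusions
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The exponent and the amplitude of the magnon anomaly, which were fitted in
Ref.~\cite{BN}, thus follow from elastic scattering and bulk magnetic
constants. The result covers any transparency and, through Eq.~(\ref{dos}), the
current through narrow defect levels. It is asymptotic: $eV$ or $T$ must be
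small on the scale of the interface exchange, yet above the anisotropy gap and
the spacing of standing spin waves in the electrodes. The $V^4$ phonon term of
Ref.~\cite{BN} lies beyond this accuracy. We have made no fit to data.

Our derivation is confined to order $1/S$ and to Fermi surfaces that do not
cross. At $q=0$ the vertex is in fact exact for any interaction \cite{EH}. If
$|0\rangle$ is the ground state, of maximal spin projection, and $|k\rangle$
has one more majority electron, then
$\langle k|S^+_{\rm tot}c_\dn^\dagger|0\rangle=\langle k|c_\up^\dagger|0\rangle$.
This suggests that Eq.~(\ref{dos}) also holds in real $3d$ metals with the
measured $s$ and $D$, but we have not proved the required continuity in $q$ for
that case. Low-temperature tests of Eqs.~(\ref{direct}), (\ref{VT}) and
(\ref{half}) would show how far it extends.

\end{document}
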